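\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Mcov}{M_{\mathit{cov}}}
\newcommand{\Back}{\mathrm{Back}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\bau}{\mathcal{B}}
\newcommand{\cls}{\mathcal{C}}
\newcommand{\Fpt}{\textsc{Fpt}}
\newcommand{\Pspace}{\textsc{Pspace}}
\newcommand{\ParaPspace}{\textsc{ParaPspace}}
\newcommand{\Expspace}{\textsc{Expspace}}

\title{Treedepth is the Frontier of Tractability for Petri Net Boundedness and Coverability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Coverability and boundedness of Petri nets are \Expspace-complete. We take as parameters the treedepth $k$ of the graph underlying a net and the maximum arc weight $W$, and show that boundedness and termination can be decided in time $f(k,W)\cdot n$, where $f$ is computable and $n$ is the input size. The same holds for coverability and for LTL model checking when the size of the target or formula is a further parameter. In contrast, coverability and boundedness are \Expspace-complete for nets with $W\le4$ whose graph is two vertex deletions away from a disjoint union of paths. This answers Praveen's question on feedback vertex sets in the negative, and yields a dichotomy for the deletion distance to every hereditary class of graphs. Reachability remains Ackermann-complete at bounded treedepth.
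\end{abstract}

\section{Introduction}

Petri nets are a standard model of concurrent systems with infinitely many states, and their basic decision problems are very hard. Coverability and boundedness are \Expspace-complete \cite{Lip76,Rac78}, and reachability is Ackermann-complete \cite{CO21,Ler21,LS19}. Nets that come from designed systems have structure, so it is natural to ask which kinds of structure lower these bounds.

Praveen \cite{Pra10} studied this question through the graph whose vertices are the places, with an edge between two places that share a transition. He proved that coverability and boundedness are in \ParaPspace{} when the parameters are the vertex cover number of this graph and the maximum arc weight $W$. He observed that treewidth and pathwidth do not help, and left open whether a small feedback vertex set does.

In this paper we show that the structure that matters is \emph{treedepth}. Nets of small treedepth include those built from a bounded number of shared places and arbitrarily many small components, nested to a bounded depth. Any number of their places may be unbounded. With treedepth and $W$ as parameters, we prove that boundedness and termination are fixed-parameter tractable (\Fpt), with linear dependence on the size of the net. So is coverability when the number of tokens in the target is a further parameter, even if the target asks for some places to be simultaneously unbounded (Theorems~\ref{thm:cov} and~\ref{thm:main}). The results extend to the logic considered in \cite{Pra10} and to LTL (Theorem~\ref{thm:logic}). Treedepth is at most the vertex cover number plus one. For boundedness we thus replace polynomial space by linear time, on a much larger class of nets.

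Treedepth cannot be relaxed. Two extra vertices on top of a disjoint union of paths already give \Expspace-hardness (Theorem~\ref{thm:fvs}). Since $\Pspace\ne\Expspace$, the feedback vertex set question has a negative answer, with no complexity assumption. Vertex cover and feedback vertex set both measure the number of deletions needed to reach a hereditary class of graphs, and we classify all parameters of this form. If the class has bounded treedepth, the problems are \Fpt. Otherwise they are \Expspace-complete for a constant value of the parameters (Theorem~\ref{thm:dich}). Reachability behaves quite differently: it is Ackermann-complete at bounded treedepth (Theorem~\ref{thm:reach}).

Our algorithms start from the observation that marked nets of bounded treedepth and arc weight are well-quasi-ordered, and that an unbounded net stays unbounded when it is enlarged. Hence there are finitely many minimal unbounded nets. The main work is to compute them. This cannot follow from the order alone, because the same observation applies to nets with reset arcs, where boundedness is undecidable \cite{DFS98}. We summarize a pumping sequence of an arbitrarily large net by a finite automaton of bounded size. A short cycle of this automaton is then turned back into a pumping sequence, in which identical components take turns in each other's roles.

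\emph{Related work.} Rosier and Yen \cite{RY86} analysed boundedness in terms of the numerical parameters of a net, and K\"unnemann et al.\ \cite{KMSSW23} found the optimal dependence of coverability on the number of places. With that number as parameter, Pilipczuk, Schmitz and Sinclair-Banks \cite{PSS25} showed that coverability is \textsc{Xnl}-complete in unary and \ParaPspace-complete in binary. Draghici, Haase and Ryzhikov \cite{DHR24} gave a single net for which coverability of binary markings is \Pspace-hard. Some restriction on the target is therefore needed for an \Fpt{} algorithm, unless $\textsc{Ptime}=\Pspace$. Praveen and Lodaya \cite{PL09} studied a different structural parameter, benefit depth. LTL model checking of general nets is \Expspace-complete \cite{Hab97}.

The well-quasi-ordering of graphs of bounded treedepth is due to Ding \cite{Din92}, and such orderings are a known source of \Fpt{} algorithms \cite{FHR12}. In verification they underlie the analysis of depth-bounded processes \cite{Mey08} and of tree-shaped systems; see \cite{BS26,DMS26} for recent work. Section~\ref{sec:cov} is an application of the backward algorithm for well-structured systems \cite{ACJT00,FS01}. Section~\ref{sec:bdd} borrows the search for cycles by linear programming \cite{Rac78,KS88} and the breakpoint construction \cite{MH84}. Its exchange of roles is related to the averaging over permutations used for nets with data \cite{HLT17}.

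\section{Preliminaries}

A Petri net is a tuple $\net=(P,T,\Pre,\Post)$ with finite sets $P$ of places and $T$ of transitions, and arc weights $\Pre,\Post:P\times T\to\{0,\dots,W\}$, where $W\ge1$. A transition $t$ \emph{touches} $p$ if $\Pre(p,t)+\Post(p,t)>0$. Its \emph{effect} on $p$ is $\Delta[t](p)=\Post(p,t)-\Pre(p,t)$. The effect $\Delta[\sigma]$ of a sequence $\sigma$ is the sum of the effects of its transitions.

An \emph{$\omega$-marking} is a function $M:P\to\N\cup\{\omega\}$. Here $\omega$ is larger than every integer and is unchanged by adding an integer. A \emph{marking} is an $\omega$-marking with finite values. A transition $t$ is enabled at $M$ if $M(p)\ge\Pre(p,t)$ for all $p$, and firing it gives $M+\Delta[t]$. A net comes with an initial marking $M_0$. We write $|\net|$ for the number of bits in the two matrices and $M_0$. Running times refer to a random access machine. A problem with parameter $k$ is \Fpt{} if it can be solved in time $f(k)\,n^{O(1)}$ for a computable $f$, and is in \ParaPspace{} if it can be solved within that much space.

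\begin{definition}
A net is \emph{bounded} if it has finitely many reachable markings, and \emph{terminates} if it has no infinite firing sequence. An $\omega$-marking $\Mcov$ is \emph{coverable} if for every $n\in\N$ some reachable marking $M$ satisfies $M(p)\ge\min(\Mcov(p),n)$ for all $p$. We write $\|\Mcov\|$ for the sum of the values of $\Mcov$, with $\omega$ counted as $1$.
\end{definition}

For a marking this is the usual notion of coverability. If $\Mcov$ is $\omega$ on a set $X$ and $0$ elsewhere, it says that the places of $X$ are simultaneously unbounded.

\begin{definition}
A \emph{loop} at an $\omega$-marking $M$ is a sequence $\sigma$ enabled at $M$ such that $\Delta[\sigma](p)\ge0$ whenever $M(p)$ is finite. If $\Delta[\sigma](p)>0$, then passing from $M$ to $M[p:=\omega]$ is an \emph{acceleration} of length $|\sigma|$. A \emph{move} is a firing or an acceleration.
\end{definition}

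\begin{lemma}[Karp and Miller \cite{KM69}]\label{lem:km}
$\Mcov$ is coverable iff a sequence of moves leads from $M_0$ to some $M\ge\Mcov$.
\end{lemma}
\begin{proof}
A move takes a coverable $\omega$-marking to a coverable one; for an acceleration, repeat the loop. Conversely, the Karp--Miller tree is finite and every reachable marking is below one of its labels. So a coverable $\Mcov$ is below a label. Each label is obtained by moves, because the transitions leading to a node from a smaller ancestor form a loop.\qed
\end{proof}

\section{Treedepth for Petri Nets}

In this section we represent nets of small treedepth as labelled trees and introduce the order used in the rest of the paper.

The graph $G(\net)$ has vertex set $P$, and two distinct places are adjacent if some transition touches both. In \cite{Pra10} a place also has a self-loop if it is an input and an output of one transition. Our algorithms allow self-loops everywhere, so we ignore them, except in Theorem~\ref{thm:fvs}.

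An \emph{elimination forest} of a graph is a rooted forest on its vertices in which every edge joins a vertex to one of its ancestors. The \emph{treedepth} is the least number of levels in such a forest. We use three standard facts \cite{NO12}. Adding a vertex raises the treedepth by at most one. Every depth-first search forest is an elimination forest. A graph of treedepth $k$ has no path on $2^k$ vertices, so its depth-first search forests have fewer than $2^k$ levels.

The places touched by a transition form a clique, and hence lie on one path from a root. A transition can therefore be described by its deepest place and its arc weights along that path. Fix numbers $h$ and $W$.

\begin{definition}
A \emph{shape} of length $j$ is a list of $j$ pairs from $\{0,\dots,W\}^2$. A \emph{configuration} is a finite rooted tree with at most $h$ levels, the root being at level $1$. A node at level $j$ has a \emph{label}, which consists of $j$ and a set of shapes of length $j$, and a \emph{value} in $\N\cup\{\omega\}$. The \emph{size} of a configuration is the maximum of its number of nodes and its finite values.
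\end{definition}

A configuration denotes a net with an $\omega$-marking. The places are the nodes. Each node $p$ \emph{owns} one transition for each shape in its label. The $i$th pair of the shape gives $\Pre$ and $\Post$ at the level $i$ node on the path from the root to $p$, and the transition has no other arcs. Up to duplicate transitions, every net with weights at most $W$ and an elimination tree with at most $h$ levels arises in this way. Moves change only the values. There are finitely many labels, and finitely many configurations of each size up to isomorphism.

Write $b\preceq c$ if there is an injection from the nodes of $b$ to those of $c$ that preserves the root, parents and labels, and does not decrease values. A \emph{basis} of an upward closed set $V$ is a finite set whose upward closure is $V$.

\begin{lemma}\label{lem:wqo}
The relation $\preceq$ is a well-quasi-order. In particular, every upward closed set has a basis, and there is no infinite strictly increasing chain of such sets. If $b\preceq c$ and $b$ has a move to $b'$, then $c$ has a move of the same kind and length to some $c'\succeq b'$.
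\end{lemma}
\begin{proof}
Finite products of well-quasi-orders are well-quasi-ordered. By Higman's lemma \cite{Hig52}, so are finite multisets over a well-quasi-order, compared by injections that do not decrease elements. A subtree is a label, a value and a multiset of subtrees of the next level. The first claim follows by induction from level $h$ upwards.

The injection sends a transition to the one with the same shape at the image of its owner. The image of an enabled sequence is enabled, has the same effect on corresponding nodes, and has no effect on the other nodes. A node with a finite value can only be the image of a node with a finite value. So loops are sent to loops.\qed
\end{proof}

A small configuration cannot detect large values or large numbers of similar siblings. The following definition forgets both.

\begin{definition}
Let $K\ge2$. The \emph{capped value} of a node is its value, with finite values above $K$ replaced by $K$. The \emph{$K$-type} of a node consists of its label, its capped value and, for each $K$-type $\theta$ of the next level, the minimum of $K$ and the number of its children of type $\theta$. The $K$-type of a tree is that of its root.
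\end{definition}

The number of $K$-types is finite and computable from $h$, $W$ and $K$.

\begin{lemma}\label{lem:types}
Let $b$ have size at most $K$. Whether $b\preceq c$ depends only on the $K$-type of $c$. It can be decided in time linear in the encoding of $c$, with a factor computable from $h,W,K$.
\end{lemma}
\begin{proof}
We argue by induction from level $h$ upwards. Suppose that $b\preceq c$ and that $c'$ has the type of $c$. The root of $c'$ has the right label and a large enough value. The injection uses at most $K$ children of the root of $c$. These can be matched with distinct children of the root of $c'$ of the same types, and the induction hypothesis applies to each pair.

For the algorithm, go through $c$ from the leaves to the root, cap the values, and keep at most $K$ children of each type at each node. The result has the type of $c$ and bounded size, so it can be tested by exhaustive search.\qed
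\end{proof}

\section{\Fpt{} algorithm for the Coverability problem}\label{sec:cov}

Let $U$ be upward closed. We write $\Back_\ell(U)$ for the set of configurations from which $U$ can be reached by firings and by accelerations of length at most $\ell$. Thus $\Back_0(U)$ allows firings only. Let $\Back(U)=\bigcup_\ell\Back_\ell(U)$. All these sets are upward closed by Lemma~\ref{lem:wqo}.

\begin{lemma}\label{lem:back}
A basis of $\Back_\ell(U)$ is computable from $h$, $W$, $\ell$ and a basis of $U$.
\end{lemma}
\begin{proof}
Let the basis elements have size at most $s$, and put $\ell'=\max(\ell,1)$. Suppose that an allowed move, using a sequence $\sigma$, takes $c$ above a basis element $b$. Keep only the nodes in the image of $b$ and those on the paths from the root to the owners of the transitions of $\sigma$. Lower all finite values that exceed $s+\ell'W$ to that number. The resulting configuration is below $c$ and has size at most $s+\ell'(h+W)$. The same move takes it above $b$.

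So a basis of the set of one-move predecessors of $U$ can be found by exhaustive search. We add it to $U$ and repeat until the set no longer grows. This happens after finitely many rounds by Lemma~\ref{lem:wqo}.\qed
\end{proof}

\begin{theorem}\label{thm:cov}
For a net whose graph has treedepth $k$, coverability of a marking $\Mcov$ can be decided in time $f(k,W,\|\Mcov\|)\cdot|\net|$, for a computable $f$.
\end{theorem}
\begin{proof}
Form a chain consisting of a new isolated place followed by the places where $\Mcov$ is nonzero. Below its last node attach a depth-first search forest of the rest of $G(\net)$. This is an elimination tree with $h\le2^k+\|\Mcov\|$ levels, and with $M_0$ it gives a configuration $c_0$. Each transition touches at most $k$ places, so $c_0$ can be built within the stated time.

Let $b$ be the chain, with its labels from $c_0$ and its values from $\Mcov$. Let $U$ be the upward closure of $b$. The tree of $c_0$ has just one node at each level of the chain. Hence a configuration on this tree belongs to $U$ iff its values are at least $\Mcov$. So $\Mcov$ is coverable iff $c_0\in\Back_0(U)$. We compute a basis of this set by Lemma~\ref{lem:back}, in time bounded by a computable function of the parameters, and test $c_0$ by Lemma~\ref{lem:types}.\qed
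\end{proof}

\section{The boundedness problem}\label{sec:bdd}

In this section we compute a basis of $\Back(U)$. The chain $\Back_0(U)\subseteq\Back_1(U)\subseteq\cdots$ stabilizes, but two equal consecutive terms do not show that it has done so. We will prove that if some acceleration enlarges the current set, then an acceleration of computably bounded length does.

Fix $K\ge2$; a type now means a $K$-type. Call a set $D$ of configurations \emph{$K$-closed} if it is closed under firing and membership in it depends only on the type.

To keep track of the place being accelerated, we \emph{colour $c$ at a node $p_0$}: we paint $p_0$ and all its descendants red. The colour of a node counts as part of its label and of each shape that it owns. Forgetting colours turns equal types into equal types, so a $K$-closed set remains $K$-closed. Each node on the path from the root to $p_0$ is the only one of its type among its siblings. Since $K\ge2$, following this path gives the following fact.
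\begin{quote}
$(*)$ If $c$ is coloured at $p_0$ and $\tilde c$ has the type of $c$, then $\tilde c$ is coloured at a node $\tilde p$ of the same level, and $c[p_0:=\omega]$ and $\tilde c[\tilde p:=\omega]$ have the same type.
\end{quote}

Our first step removes all crossings of the threshold $K$ from a loop.

\begin{definition}
A loop $\sigma$ at $c$ is \emph{steady} if the following hold along the infinite sequence $\sigma\sigma\cdots$ fired from $c$.
\begin{enumerate}
\item The capped value of each node is either always $K$ or never $K$. In the first case the node is \emph{large}.
\item For each node $p$ and type $\theta$, the number of children of $p$ of type $\theta$ is either always at least $K$ or always less than $K$. In the first case $\theta$ is \emph{abundant at $p$}.
\end{enumerate}
\end{definition}

If condition 1 holds, then $\sigma$ has effect $0$ on every node that has a finite value and is not large. All capped values and types then repeat with period $|\sigma|$.

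\begin{lemma}\label{lem:steady}
Let $D$ be $K$-closed, let $c\in D$ be coloured at $p_0$, and let $\sigma$ be a loop at $c$. By raising values and adding nodes, $c$ can be extended to some $c'\in D$ that is coloured at $p_0$ and at which $\sigma$ is a steady loop.
\end{lemma}
\begin{proof}
We use the following operation several times. Fire $\sigma\sigma\cdots$ up to a chosen moment, enlarge the configuration without changing its type, and complete the current copy of $\sigma$. The result belongs to $D$, extends the configuration we started from, and has $\sigma$ as a loop.

If a node has a finite value of at least $K$ at some moment, add $W|\sigma|$ to its value at that moment. From then on its value is at least $K$. Treating each node in turn gives condition 1.

Next treat the levels from $h$ up to $1$. Suppose a node $p$ of the current level has at least $K$ children of type $\theta$ at some moment. At that moment, attach to $p$ a further $K$ copies of the subtree of one such child. No type changes at that moment. The copied subtree does not contain $p_0$. The copies are never touched by $\sigma$, so their nodes satisfy both conditions and $\theta$ becomes abundant at $p$. At other moments only the types of $p$ and its ancestors can be affected. Hence all conditions established earlier persist, and each pair $p,\theta$ is treated at most once.\qed
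\end{proof}

We now summarize what a subtree does during a steady loop. Its interaction with the rest of the net is determined by the shapes of the transitions it fires. The \emph{word} of a sequence of transitions is its list of shapes. A subtree rooted at level $j$ becomes a net of its own if we disregard the first $j-1$ pairs of each shape. We call such an object a \emph{level $j$ tree}.

\begin{definition}
An \emph{automaton} is a finite directed multigraph in which each state $q$ has a type $\theta(q)$, and each edge has a shape and a weight in $\Z^r$, for a common $r$. Its \emph{size} is the maximum of $r$, the numbers of states and edges, and the absolute values of the entries of the weights. A \emph{tour} is a closed walk that visits every state, uses every edge, and has nonnegative total weight in every coordinate.

Let $\rho:\N\to\N$. An automaton whose types are of level $j$ is \emph{$\rho$-realizable} if the following holds for every tour. If the tour starts at $q$ and has word $u$, then some level $j$ tree of type $\theta(q)$ has a loop with word $u^m$, where $1\le m\le\rho(|u|)$.
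\end{definition}

The next lemma is the core of the paper. Its bounds do not depend on the configuration or on the length of the loop.

\begin{lemma}\label{lem:aut}
There are numbers $\beta_j$ and nondecreasing functions $\rho_j$, computable uniformly in $h,W,K,j$, with the following property. Let $\sigma$ be a steady loop and $p$ a node of level $j$. Let $\sigma_p$ be the subsequence of transitions whose owners are in the subtree of $p$. Then there is a $\rho_j$-realizable automaton $\aut_p$ of size at most $\beta_j$ that has a tour with the same word as $\sigma_p$. After each number of steps, the state of this tour has the type that $p$ has after that many steps of $\sigma_p$.
\end{lemma}
\begin{proof}
We use induction from level $h$ upwards, with $\beta_{h+1}=1$ and $\rho_{h+1}\equiv1$. Only the transitions of $\sigma_p$ touch the subtree of $p$. If $\sigma_p$ is empty, a single state with no edges will do. Otherwise take the automata and tours of the children of $p$.

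\smallskip\emph{Children as pebbles.}
Call a state of a child's automaton \emph{abundant} if its type is abundant at $p$, and \emph{scarce} otherwise. Let $\tau$ be the number of types. At every moment fewer than $K\tau$ children are in scarce states. Let $\bau$ be the disjoint union of the following \emph{parts}.
\begin{itemize}
\item There is one \emph{shared} part for each isomorphism class of children's automata that have an abundant state.
\item There is one \emph{private} part for each remaining child, namely a copy of its automaton.
\end{itemize}
There are fewer than $K\tau$ private parts, so the size of $\bau$ has a computable bound. Represent each child by a pebble in its part. A step of $\sigma_p$ owned by $p$ moves no pebble. Any other step moves one pebble along one edge. During $\sigma_p$ every pebble makes a tour of its part.

\smallskip\emph{Marks.}
We add marks that will later guarantee that pebbles in a shared part can exchange roles. Call a state of $\bau$ \emph{present} if it is abundant or carries a pebble. In each shared part choose one pebble, and call the first abundant state on its tour the \emph{home} of the part. Initially just the homes are marked. In each step, if a pebble leaves a marked state, then its destination becomes marked. After that, states that are not present lose their marks.

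A pebble that has been on a marked state stays on marked states, and an abundant state never loses its mark. Every pebble of a shared part visits the home. The chosen pebble visits all other abundant states of its part after the home. Hence, at the end of $\sigma_p$, all present states of the shared parts are marked. At this point we reset the marks to the homes.

\smallskip\emph{The automaton.}
A state of $\aut_p$ is a record, occurring during $\sigma_p$, of the capped value of $p$, the number of pebbles on each scarce state, and the set of marked states. Since $\sigma$ is steady, this record determines the type of $p$, which we take as the type of the state.

Each step of $\sigma_p$ gives an edge from the record before the step to the record after it. The edge carries the shape of the step and remembers the edge of $\bau$ that was used, if any. Edges that agree in all these data are identified. The last step, including the reset, gives the \emph{closing} edge, which returns to the first record. The weight of an edge has the following coordinates:
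\begin{enumerate}
\item[(a)] if $p$ is large, the effect of the step on $p$;
\item[(b)] for each abundant state, the change in its number of pebbles;
\item[(c)] for each part, the weight of the edge used in that part, or zero if none is used.
\end{enumerate}
The size of $\aut_p$ has a computable bound $\beta_j$. The closed walk given by $\sigma_p$ visits all states and uses all edges. Its weight is nonnegative in (a) because $\sigma$ is a loop. It is zero in (b) and nonnegative in (c) because every pebble makes a tour. So it is the required tour. It remains to prove realizability.

\smallskip\emph{Replaying a tour.}
Take any tour of $\aut_p$, with initial state $q$, length $L\ge1$ and word $u$. Put on each scarce state of $\bau$ the number of pebbles recorded in $q$. Put $L+K$ pebbles on each abundant state. Now move pebbles along the edges of $\bau$ remembered by the tour, in order. The numbers on the scarce states follow the records, and every abundant state keeps at least $K$ pebbles. At the end the scarce states have their original numbers. By (b) no abundant state has lost pebbles. The total is unchanged, so all the numbers are restored.

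Fix a part, and let $n$ be its number of pebbles. Define a directed multigraph $H$ with $L$ layers, indexed modulo $L$. Layer $i$ has a vertex $(i,s)$ for each state $s$ of the part that is present after $i$ steps. For each pebble there is an arc from its position in layer $i$ to its position in layer $i+1$. So exactly $n$ arcs leave each layer. At most one of them is a move along an edge of $\bau$, and we call the others \emph{rests}. The in-degree and the out-degree of a vertex both equal the number of pebbles on it.

We claim that $H$ is connected. For a private part, $n=1$ and $H$ is a cycle. For a shared part, the vertices $(i,\text{home})$ are joined by rests. Every marked vertex is connected to them. Indeed, this is true just after a closing edge, and the marking rule follows arcs of $H$: a new mark travels with the moving pebble, and a state that stays present is joined to itself by an arc. The tour contains the closing edge. In that step all present states of the part are marked just before the reset. So one entire layer is connected to the home vertices. Every vertex has a path to that layer, which proves the claim.

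\smallskip\emph{Exchanging roles.}
Therefore $H$ has an Euler circuit. It has length $nL$ and passes through layer $0$ exactly $n$ times. Start one walker at each of these $n$ passages, and let all walkers follow the circuit at the same speed, periodically. At every time they use $n$ distinct arcs leaving the same layer, and hence all those arcs. Together they therefore reproduce the movement of the pebbles, repeated forever.

In $nL$ steps each walker traverses the whole circuit. With the rests erased, this is a closed walk in the part that makes each move of the replay in that part exactly once. Its length is at most $L$, and its weight is nonnegative by (c). Every edge of the part is remembered by some edge of $\aut_p$, so the walk uses every edge of the part. A part has a tour, so it is strongly connected, and the walk also visits every state. Thus every walker makes a tour of its part.

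By induction, each walker $w$ can be given a level $j+1$ tree of the type of its initial state, with a loop whose word is the $m_w$th power of the word of its tour. Here $1\le m_w\le\rho_{j+1}(L)$. Do this for all parts. Let $n^*$ be a computable bound, nondecreasing in $L$, on the total number of pebbles. Put
\[
m=\rho_j(L)=\bigl(n^*\rho_{j+1}(L)\bigr)!\,,
\]
with $\rho_j(0)=1$. Then $m$ is divisible by each of the products $n\,m_w$.

Attach all these trees to a new node $p'$ with the label of $p$. Give $p'$ the value $K+WLm$ if $p$ is large, and the value recorded in $q$ otherwise. Each type abundant at $p$ is the type of an abundant state, so $p'$ has at least $K$ children of that type. For the other types, the numbers of children are those recorded in $q$. Hence $p'$ has type $\theta(q)$.

Go $m$ times around the tour. For an edge that moves no pebble, fire the transition of $p'$ with that shape. For any other edge exactly one walker moves, and we fire the next transition in the periodic repetition of that walker's loop. This transition has the shape of the edge. The tree of a walker $w$ performs its loop exactly $m/(n\,m_w)$ times. So the sequence is enabled on the descendants of $p'$, and has nonnegative effect on those with finite values.

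If $p$ is large, then $p'$ has enough tokens for all $Lm$ steps, and the effect on it is nonnegative by (a). Otherwise the value of $p'$ follows the records and returns to its initial value. Each step is then enabled at $p'$, because it occurred in $\sigma_p$ with the same shape and the same value. We have obtained a loop with word $u^m$.\qed
\end{proof}

\begin{lemma}\label{lem:short}
There is a number $B(K)$, computable from $h,W,K$, with the following property. Let $D$ be $K$-closed, and let $c\in D$ have a loop with positive effect on a node $p_0$. Then some $\tilde c\in D$ has a loop of length at most $B(K)$ with positive effect on a node $\tilde p$ of the same level. Moreover, every $b\preceq c[p_0:=\omega]$ of size at most $K$ satisfies $b\preceq\tilde c[\tilde p:=\omega]$.
\end{lemma}
\begin{proof}
Colour $c$ at $p_0$. By Lemma~\ref{lem:steady} we may assume that the loop is steady, since extending $c$ only strengthens the last assertion. Let $j_0$ be the level of $p_0$. Define the \emph{gain} of a word as the sum, over its red shapes, of the effect given by the $j_0$th pair. In a configuration coloured at a node of level $j_0$, the gain of the word of a sequence is its effect on that node.

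Apply Lemma~\ref{lem:aut} to the root. We obtain an automaton of size at most $\beta_1$, with a tour of positive gain from a state $q$ that has the type of $c$. The numbers of uses of the edges solve the following system: each number is at least $1$, inflow equals outflow at every state, the total weight is nonnegative, and the gain is at least $1$. By Euler's theorem, every integer solution of this system gives a tour from $q$ of positive gain.

Only finitely many such systems arise for given $h,W,K$, and integer feasibility is decidable. So we can compute a number $\lambda$ such that each feasible one has a solution with sum at most $\lambda$. Realize the corresponding tour. This gives a configuration $\tilde c$ of the same type as $c$, with a loop of positive gain and length at most $B(K)=\lambda\rho_1(\lambda)$. Since $D$ is $K$-closed, $\tilde c\in D$. The remaining assertions follow from $(*)$ and Lemma~\ref{lem:types}.\qed
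\end{proof}

\begin{lemma}\label{lem:basis}
A basis of $\Back(U)$ is computable from $h$, $W$ and a basis of $U$.
\end{lemma}
\begin{proof}
Start with $\ell=0$. Compute a basis of $V=\Back_\ell(U)$, and let $K\ge2$ bound the sizes of its elements. Put $\ell'=\max(\ell,B(K))$ and compute a basis of $\Back_{\ell'}(U)$. If this set equals $V$, stop. Otherwise repeat with $\ell'$ in place of $\ell$. The sets increase strictly, so the procedure stops by Lemma~\ref{lem:wqo}.

Consider the final $V$. No firing leads into $V$ from outside. By Lemma~\ref{lem:types}, the complement of $V$ is therefore $K$-closed. Suppose some acceleration led into $V$ from outside. By Lemma~\ref{lem:short}, so would one of length at most $B(K)$, contradicting $\Back_{\ell'}(U)=V$. Hence no move leads into $V$ from outside, and $V=\Back(U)$.\qed
\end{proof}

\begin{theorem}\label{thm:main}
For a net whose graph has treedepth $k$, boundedness and termination can be decided in time $f(k,W)\cdot|\net|$. Coverability of an $\omega$-marking $\Mcov$ can be decided in time $g(k,W,\|\Mcov\|)\cdot|\net|$. The functions $f$ and $g$ are computable.
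\end{theorem}
\begin{proof}
For coverability, repeat the proof of Theorem~\ref{thm:cov} with $\Back(U)$ in place of $\Back_0(U)$, using Lemmas~\ref{lem:km} and~\ref{lem:basis}.

For boundedness, build $c_0$ in the same way with the zero target, and let $U$ consist of the configurations that have a value $\omega$. The paths whose last node has value $\omega$ and whose other nodes have value $0$ form a basis of $U$. A net is unbounded iff one of its places is. By Lemma~\ref{lem:km}, this holds iff $c_0\in\Back(U)$, which we test by Lemmas~\ref{lem:basis} and~\ref{lem:types}.

For termination, add a place that receives a token from every transition. This raises the treedepth by at most one. By K\"onig's lemma, the new net is bounded iff the original net terminates.\qed
\end{proof}

\section{Logics based on Coverability and Boundedness}

The logic of \cite{PL09,Pra10} has the following grammar. Each $\tau$ is a linear combination of places with coefficients in $\N$, and $a\in\N$.
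\begin{align*}
\kappa&::=\tau\ge a\mid\kappa\wedge\kappa\mid\kappa\vee\kappa\mid\mathbf{EF}\kappa\\
\beta&::=\{\tau_1,\dots,\tau_r\}<\omega\mid\neg\beta\mid\beta\vee\beta\\
\phi&::=\kappa\mid\beta\mid\phi\wedge\phi\mid\phi\vee\phi
\end{align*}
The formula $\mathbf{EF}\kappa$ says that some reachable marking satisfies $\kappa$. The formula $\{\tau_1,\dots,\tau_r\}<\omega$ says that $\min_i\tau_i$ is bounded on the reachable markings. We count constants in unary when measuring a formula. We also consider LTL over action names attached to the transitions. A net satisfies an LTL formula if all its infinite firing sequences do.

\begin{theorem}\label{thm:logic}
For both logics, model checking is \Fpt{} with the treedepth, the maximum arc weight and the size of the formula as parameters.
\end{theorem}
\begin{proof}
For a $\kappa$ formula, build the tree as in Theorem~\ref{thm:cov}, with the places named in the formula on the top chain. For each subformula we compute a basis of an upward closed set that contains, among the markings of this tree, exactly those that satisfy it. For $\tau\ge a$, take the chain with all assignments of values at most $a$ that satisfy the inequality. Disjunction is union, and $\mathbf{EF}$ is $\Back_0$. Conjunction is intersection. If $c$ is above two configurations of size at most $s$, then the union of their images, with values capped at $s$ where finite, is above both and has size at most $2s$. So a basis of the intersection can be found by search.

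By the pigeonhole principle, $\{\tau_1,\dots,\tau_r\}<\omega$ fails iff we can choose in each $\tau_i$ a place with a positive coefficient so that the chosen places are simultaneously unbounded. Theorem~\ref{thm:main} decides this for each choice. Boolean combinations are then evaluated directly.

For LTL, take the product of the net with a B\"uchi automaton for the negated formula \cite{VW86}, using one place per state. Add a place that receives a token whenever an accepting state is entered, and make it the root of the tree. The treedepth grows by a function of the formula. By Dickson's lemma, the formula fails iff some reachable marking has a loop with positive effect on the root.

Let $U_\ell$ be the set of configurations that have such a loop of length at most $\ell$. It is upward closed, and a basis is computable as in Lemma~\ref{lem:back}. Run the procedure of Lemma~\ref{lem:basis} on the sets $\Back_0(U_\ell)$. When it stops with a set $V$, Lemma~\ref{lem:short} shows that no configuration outside $V$ has such a loop of any length. So the formula fails iff the initial configuration belongs to $V$.\qed
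\end{proof}

\section{Lower bounds}

We first show that long paths destroy tractability. By \emph{place coverability} we mean coverability of a marking with one token.

\begin{theorem}\label{thm:fvs}
Place coverability and boundedness are \Expspace-complete for nets with $W\le4$ whose graph, after deleting two vertices, is a disjoint union of paths without self-loops.
\end{theorem}
\begin{proof}
Membership is due to Rackoff \cite{Rac78}. Both problems are \Expspace-hard for nets with weights at most $1$ \cite{Lip76,Esp98}. Let $\net$ be such a net, with places $1,\dots,m$. We may assume that every transition touches a place. We build a net $\net'$ in which a place is addressed by the length of a path.

Two places $a$ and $b$ hold one of five \emph{modes}: $\mathsf{idle}$, $\mathsf{open}$, $\mathsf{step}$, $\mathsf{do}$ and $\mathsf{ack}$. As is usual for control states (compare \cite{HP79}), mode number $j\in\{0,\dots,4\}$ is represented by $j$ tokens on $a$ and $4-j$ tokens on $b$. Every transition consumes the representation of one mode and produces that of another. It is then enabled only in the first of these modes.

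For each place $i$ of $\net$ there is a place $x_i$ and two \emph{tails}, numbered $e=2i$ and $e=2i+1$. Tail $e$ has places $r_{e,0},\dots,r_{e,e}$. It has the following transitions, all of which produce the mode $\mathsf{ack}$.
\begin{itemize}
\item In mode $\mathsf{open}$, put a token on $r_{e,e}$.
\item In mode $\mathsf{step}$, move a token from $r_{e,l}$ to $r_{e,l-1}$, for $1\le l\le e$.
\item In mode $\mathsf{do}$, remove a token from $r_{e,0}$. At the same time, add a token to $x_i$ if $e=2i$, and remove one from $x_i$ if $e=2i+1$.
\end{itemize}
For each transition $t$ of $\net$, form a word $w_1\cdots w_L$ from blocks $\mathsf{open}\,\mathsf{step}^e\,\mathsf{do}$. Take first a block with $e=2i+1$ for each input place $i$, and then a block with $e=2i$ for each output place $i$. The \emph{script} of $t$ has places $s_{t,1},\dots,s_{t,L}$ and the following transitions.
\begin{itemize}
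\item Change the mode from $\mathsf{idle}$ to $w_1$, and put a token on $s_{t,1}$.
\item Change it from $\mathsf{ack}$ to $w_{l+1}$, and move a token from $s_{t,l}$ to $s_{t,l+1}$, for $1\le l<L$.
\item Change it from $\mathsf{ack}$ to $\mathsf{idle}$, and remove a token from $s_{t,L}$.
\end{itemize}
Initially the mode is $\mathsf{idle}$, each $x_i$ has $M_0(i)$ tokens, and the tails and scripts are empty. The construction takes polynomial time. After deleting $a$ and $b$, each script is a path, and each $x_i$ forms a path with its two tails. None of these places has a self-loop.

Only one script is active at a time. During a block $\mathsf{open}\,\mathsf{step}^e\,\mathsf{do}$ exactly one tail is opened. If it is not tail $e$, the net deadlocks before the block changes any $x_i$. So a script performs the decrements and then the increments of its transition, or gets stuck. The reachable markings with mode $\mathsf{idle}$ therefore correspond exactly to the reachable markings of $\net$. Increments happen only after all decrements have succeeded. Hence, on the places $x_i$, every reachable marking of $\net'$ is below a reachable marking of $\net$. All other places are bounded. Both problems thus have the same answer for $\net$ and $\net'$.\qed
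\end{proof}

These nets have a feedback vertex set of size two. A \ParaPspace{} algorithm for the feedback vertex set number and $W$ would therefore give $\Pspace=\Expspace$, contradicting the space hierarchy theorem.

A class $\cls$ of graphs is \emph{hereditary} if it is closed under induced subgraphs. The \emph{distance} of a graph to $\cls$ is the least number of vertices whose deletion leaves a member of $\cls$.

\begin{theorem}\label{thm:dich}
Let $\cls$ be a nonempty hereditary class. Consider boundedness and place coverability, with $W$ and the distance of $G(\net)$ to $\cls$ as parameters. If $\cls$ has bounded treedepth, both problems are \Fpt. Otherwise both are \Expspace-complete, already for $W\le4$ and distance at most $2$.
\end{theorem}
\begin{proof}
In the first case the treedepth of $G(\net)$ is at most the distance plus a constant, so Theorems~\ref{thm:cov} and~\ref{thm:main} apply.

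In the second case the graphs of $\cls$ have arbitrarily deep depth-first search forests, and hence arbitrarily long paths. Galvin, Rival and Sands \cite{GRS82} proved that, for every $s$, a graph with a long enough path has an induced path on $s$ vertices or has $K_{s,s}$ as a subgraph. By Ramsey's theorem, a large complete bipartite subgraph contains a large clique or a large induced complete bipartite graph. So $\cls$ contains all paths, all cliques, or all complete bipartite graphs.

If it contains all paths, it contains their disjoint unions, and Theorem~\ref{thm:fvs} applies directly. Otherwise we complete $G(\net')-\{a,b\}$ to a clique or to a complete bipartite graph. To add an edge $pq$, add a transition that consumes one token from each of $p$ and $q$, and four tokens from each of $a$ and $b$. It is never enabled.\qed
\end{proof}

The algorithms rely on the fact that enlarging a net preserves the property being tested. Reachability lacks this property, and bounded treedepth does not help with it.

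\begin{theorem}\label{thm:reach}
There is a constant $k_0$ such that reachability is Ackermann-complete for nets with $W\le2$ and treedepth at most $k_0$.
\end{theorem}
\begin{proof}
General reachability is Ackermann-complete \cite{CO21,Ler21,LS19}. We reduce to our case the question whether a net $\net$ with places $1,\dots,m$ can reach $M_1$ from $M_0$.

\smallskip\emph{An interpreter.}
We use one fixed nondeterministic counter machine $C$ with zero tests. It has additional instructions to pick a \emph{cell}, to drop it, and to increment or decrement three counters $x,y,\bar y$ of the picked cell. A decrement of an empty counter blocks. There is a cell for each place $i$, initially with $x=M_0(i)$, $y=i$ and $\bar y=m-i$.

The machine starts with a code of $\net$ in one of its own counters. It repeatedly chooses a transition of $\net$, and performs its decrements and then its increments, one token at a time. To access place $i$ it picks any cell, subtracts $i$ from $y$ and $m-i$ from $\bar y$, restores them, updates $x$, and drops the cell. The subtractions succeed only for cell $i$. Between transitions, it may clear its own counters and halt. This procedure runs in polynomial space. By the standard simulation of tapes by counters \cite{FMR68}, we may assume that the counters of $C$ never exceed $R=2^j$, where $j$ is polynomial in $|\net|$.

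\smallskip\emph{The net.}
There is a place for each control state of $C$ and of the routines below, and a place $d$. Each counter $u$ of $C$ has two places $u$ and $\bar u$, which hold $R$ tokens together. Each cell has places $x,y,\bar y$ and a flag. Picking puts a token on the flag, dropping removes it, and the other cell instructions consume and return it.

There are also $j+2$ \emph{doublers}, each with places $\mathit{fresh}$, $\mathit{src}$, $\mathit{dst}$ and $\mathit{val}$. Initially one doubler has a token on $\mathit{src}$ and the others have a token on $\mathit{fresh}$. All places $\mathit{val}$, and $d$, are empty. The \emph{source} and the \emph{destination} are the doublers with a token on $\mathit{src}$ and on $\mathit{dst}$.

Zero tests use the accounting technique of \cite{CLLLM21}. A test of $u$ first adds a token to $\mathit{val}$ in the source. It then moves any number of tokens from $\bar u$ to $u$, and then any number from $u$ to $\bar u$. Each token moved adds one to $d$. A test adds at most $2R$ to $d$. It can add exactly $2R$ iff $u$ was empty, and in that case $u$ is empty afterwards.

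When $C$ halts, the net repeats the following round any number of times.
\begin{enumerate}
\item In some doubler, move the token from $\mathit{fresh}$ to $\mathit{dst}$.
\item Any number of times, remove one token from $\mathit{val}$ in the source, and then, by a second transition, add two to $\mathit{val}$ in the destination.
\item Remove the token on $\mathit{src}$. Then move the token of the destination from $\mathit{dst}$ to $\mathit{src}$.
\end{enumerate}
Finally the net removes equally many tokens from $d$ and from $\mathit{val}$ in the source, removes the token on $\mathit{src}$, and enters a final control state. The target marking has this control state. It has $d$, all flags and all doublers empty, and $u=0$, $\bar u=R$ for each counter of $C$. In cell $i$ it has $x=M_1(i)$, $y=i$ and $\bar y=m-i$.

\smallskip\emph{Correctness.}
Suppose a run with $z$ tests reaches the target. All $\mathit{fresh}$ tokens are used, so there are exactly $j+1$ rounds. A doubler never changes after it loses its $\mathit{src}$ token, so its $\mathit{val}$ is empty at that time. Every round therefore doubles exactly, and $d$ held $2^{j+1}z=2Rz$ tokens. So every test added $2R$ and was correct. The run is thus a faithful run of $C$, and $\net$ reaches $M_1$. Conversely, a faithful run with complete transfers reaches the target.

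Each transition touches at most one cell or doubler. Deleting the constantly many other places leaves components with at most four vertices. The treedepth is therefore bounded by a constant.\qed
\end{proof}

\section{Conclusion}

With bounded arc weights, treedepth separates the nets for which boundedness and place coverability take linear time from those for which they take exponential space, in the sense of Theorem~\ref{thm:dich}. In particular, small feedback vertex sets do not help. The tractability extends to termination, simultaneous unboundedness and LTL, but not to reachability.

Two limitations remain. Our functions of the parameters are computable, but they come from a well-quasi-order and we have not estimated them. Also, we count the size of the target as a parameter, so the \ParaPspace{} bound of \cite{Pra10} for arbitrary targets is not a special case of our results. For arbitrary binary targets and bounded treedepth and arc weight, coverability is \Pspace-hard \cite{DHR24} and in \Expspace. We leave its exact complexity open.

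\end{document}
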